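# Topological sorting with regular constraints: the full algebraic dichotomy, and the failure of the general one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli and Paperman asked for the complexity of deciding whether a labelled DAG has a topological sort in a fixed regular language. They conjectured an NL versus NP-complete dichotomy, and proved partial dichotomies for an algebraic variant of the problem. We settle both versions. The algebraic variant has a dichotomy for all semiautomata, and its boundary is the variety **DS**. The general conjecture is false unless P = NP, even for star-free languages and disjoint unions of paths. As a consequence, if P ≠ NP then extensional ESO expresses NP-intermediate problems, as conjectured by Bodirsky and Guzmán-Pro.

## 1. Introduction

Fix a regular language $K\subseteq A^*$. The problem $\mathrm{CTS}[K]$ asks whether a given DAG, with vertices labelled by letters of $A$, has a topological sort whose labels spell a word of $K$. The *constrained shuffle problem* $\mathrm{CSh}[K]$ is its restriction to disjoint unions of directed paths, called *strings*.

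In the *multi-letter* variants, one fixes a semiautomaton $S$, that is, a deterministic automaton without initial or final states. Vertices are labelled by words, and the input also lists pairs $(q_j,F_j)$ of a state and a set of states. The question is whether some topological sort spells a word that leads every $q_j$ into $F_j$. We write $T(S)$ for the transition monoid of $S$.

A finite monoid is in **DS** if each of its regular $\mathcal J$-classes is a subsemigroup. This variety contains all finite groups, and $\mathbf{DA}\subsetneq\mathbf{DO}\subsetneq\mathbf{DS}$ [1, Chapter 8].

### Previous results

To my knowledge, the best previous results are those of Amarilli and Paperman [2].

- $\mathrm{CSh}[(ab)^*]$ is NP-complete [2, Section 3].
- For *counter-free* $S$, both multi-letter problems are in NL if $T(S)\in\mathbf{DA}$, and NP-complete otherwise [2, Theorem 5.2].
- For arbitrary $S$, multi-letter CSh is in NL if $T(S)\in\mathbf{DO}$, and NP-complete if $T(S)\notin\mathbf{DS}$ [2, Theorem 6.1].
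- $\mathrm{CSh}[K]$ is in NL if $K=K_0a_1K_1\cdots a_dK_d$, where each $K_i$ is a group language over a subalphabet [2, Theorem 6.2]. For CTS, they prove this when each $K_i$ has the form $A_i^*$.

They leave open CSh for $\mathbf{DS}\setminus\mathbf{DO}$, and CTS even for groups. Their main conjecture [2, Conjecture 2.3] is that, for every regular $K$, each of $\mathrm{CTS}[K]$ and $\mathrm{CSh}[K]$ is in NL or NP-complete.

Bodirsky and Guzmán-Pro [3] relate CTS to a logic called *extensional ESO*. They conjecture that this logic expresses NP-intermediate problems. They also show that it does not capture all of NP up to polynomial-time equivalence unless E = NE, so one cannot simply invoke Ladner's theorem.

### New results

**Theorem A.** *Let $S$ be any semiautomaton. If $T(S)\in\mathbf{DS}$, then multi-letter CTS for $S$ is in NL, and multi-letter CSh for $S$ is in deterministic logspace L. Otherwise both are NP-complete.*

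**Theorem B.** *Let $K$ be a finite union of languages $K_0a_1K_1\cdots a_dK_d$, where the $a_i$ are letters and each $K_i$ is recognized by a monoid in* **DS**. *Then $\mathrm{CTS}[K]\in\mathrm{NL}$ and $\mathrm{CSh}[K]\in\mathrm L$.*

Theorem B contains [2, Theorem 6.2], because a group with a zero adjoined is in **DS**.

**Theorem C.** *If $\mathrm P\ne\mathrm{NP}$, there is a star-free language $K$ such that $\mathrm{CTS}[K]$ and $\mathrm{CSh}[K]$ are neither in P nor NP-hard, even under polynomial-time Turing reductions. Each of the two families of problems meets infinitely many such intermediate degrees.*

If P = NP, every nontrivial problem in NP is NP-complete under polynomial-time reductions. **The Amarilli–Paperman conjecture is therefore equivalent to P = NP.**

**Theorem D.**

1. *There is an explicit star-free $K$ such that $\mathrm{CTS}[K]$ is solvable in time $n^{O(\log n)}$, while $\mathrm{CSh}[K]\notin\mathrm P$ unless $\mathrm{XNLP}\subseteq\mathrm{FPT}$. That inclusion would imply $\mathrm W[t]=\mathrm{FPT}$ for all $t$.*
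2. *If $\mathrm P\neq\mathrm{NP}$, no algorithm, given a star-free $K$, distinguishes the case where both problems are in P from the case where both are NP-complete.*

**Corollary E.** *If $\mathrm P\ne\mathrm{NP}$, extensional ESO expresses NP-intermediate problems, and hereditary first-order logic expresses coNP-intermediate problems.*

Section 2 proves Theorems A and B. Sections 3–5 prove the remaining results and are independent of Section 2. The only result of [2] that we use is the hardness of $(ab)^*$.

### Notation

Write $[n]=\{1,\dots,n\}$, and $\mathrm{alph}(w)$ for the set of letters of a word $w$. For a finite monoid, $\omega\ge1$ is an integer such that every $x^\omega$ is idempotent. Reductions are polynomial-time many-one unless stated otherwise.

In a DAG with labelling $\lambda$, write $u\prec v$, and call $u$ a *predecessor* of $v$, if there is a nonempty path from $u$ to $v$. An *ideal* is a vertex set closed under predecessors. The *width* is the largest size of an antichain. A *sort* is a topological sort.

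**Fact 1.** *Fix a regular language $H$. In a labelled DAG with $n$ vertices and width $w$, one can find a sort with label in $H$, or report that none exists, in time $n^{O(w)}$. The same holds for prefixes of sorts.*

Indeed, an ideal is determined by its maximal elements, so there are at most $(n+1)^w$ ideals. It suffices to search the graph of pairs (ideal, automaton state).

## 2. The algebraic dichotomy

We show that, for the languages of Theorem B, every positive instance has a solution described by $O(\log n)$ bits.

### 2.1 Resilient morphisms

An *ordered monoid* is a monoid with a partial order compatible with multiplication. Call a morphism $\varphi:\Sigma^*\to M$ into a finite ordered monoid *resilient* if
$$e\le \bigl(e\,\varphi(v)\,e\bigr)^\omega$$
whenever $e=\varphi(u)$ is idempotent and $\mathrm{alph}(v)\subseteq\mathrm{alph}(u)$.

For the syntactic morphism $\varphi:A^*\to M$ of $K$, we use the syntactic order: $x\le y$ if $pxq\in\varphi(K)$ implies $pyq\in\varphi(K)$ for all $p,q\in M$. In particular, $\varphi(K)$ is upward closed.

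**Lemma 2.** *If $K=K_0a_1K_1\cdots a_dK_d$ and each $K_i$ is recognized by a monoid in* **DS**, *then the syntactic morphism of $K$ is resilient.*

*Proof.* First consider a morphism $\eta$ into a monoid in **DS**. Let $e=\eta(u)$ be idempotent, and let $\mathrm{alph}(v)\subseteq\mathrm{alph}(u)$. We recall why
$$(e\,\eta(v)\,e)^\omega=e. \tag{1}$$

The set $\{x:x\ge_{\mathcal J}e\}$ is a submonoid. Indeed, if $e=pxq=p'yq'$, then $epx$ and $yq'e$ lie in the $\mathcal J$-class of $e$. So does their product, and hence $xy\ge_{\mathcal J}e$. This submonoid contains $e$ and the images of the letters of $v$. Thus $g=(e\eta(v)e)^\omega$ is $\mathcal J$-equivalent to $e$. Since $g=eg$ and the monoid is finite, $g\mathrel{\mathcal R}e$. As $g$ is idempotent, $e=ge=g$. This proves (1).

Now let $\varphi$ be the syntactic morphism of $K$. Let $e=\varphi(u)$ be idempotent, let $\mathrm{alph}(v)\subseteq\mathrm{alph}(u)$, and suppose $puq\in K$. Let $N$ be a common multiple of the exponents $\omega$ of all monoids involved.

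The word $pu^{(d+1)N+d}q$ is in $K$. In a factorization witnessing this, some $N$ consecutive copies of $u$ lie within the factor belonging to a single $K_i$. By (1), replacing them by $(u^Nvu^N)^N$ preserves membership in $K_i$. The resulting word is in $K$, and its image is $\varphi(p)(e\varphi(v)e)^\omega\varphi(q)$. ∎

The next lemma says that, among enough independent local changes, some nonempty subset is harmless. Ramsey's theorem is used in a related way, for groups, in the insertion lemma of [2].

**Lemma 3.** *For each resilient $\varphi$ there is an integer $r$ with the following property. Let $x_1,y_1,\dots,x_r,y_r$ be words with $\mathrm{alph}(y_i)\subseteq\mathrm{alph}(x_i)$. Then there is a nonempty $J\subseteq[r]$ such that*
$$\varphi(x_1\cdots x_r)\le\varphi(z_1\cdots z_r),$$
*where $z_i=y_i$ for $i\in J$ and $z_i=x_i$ otherwise.*

*Proof.* Colour each pair $0\le i<j\le r$ by
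$$\bigl(\varphi(x_{i+1}\cdots x_j),\ \varphi(y_{i+1}\cdots y_j)\bigr).$$
For large $r$, Ramsey's theorem gives $3\omega+1$ indices whose pairs all have the same colour $(e,f)$. Then $e$ is idempotent, and the indices delimit $3\omega$ consecutive segments.

Group these segments into $\omega$ consecutive triples. Let $J$ be the union of the middle segments of the triples. The replacement changes a factor of value $e^{3\omega}=e$ into one of value $(efe)^\omega\ge e$. ∎

Call a word *$r$-rich* if it is a product of $r$ words that all have the same set of letters. The following factorization is folklore.

**Lemma 4.** *For all $r$ and $g$ there is $h$ such that every word with at most $g$ distinct letters is a product of at most $h$ factors, each a single letter or $r$-rich.*

*Proof.* Use induction on $g$, with $h_0=0$. Given a nonempty word $w$, repeatedly cut off the shortest prefix containing all of $\mathrm{alph}(w)$. If this succeeds $r$ times, then $w$ is $r$-rich. Otherwise $w=u_1a_1\cdots u_ta_tu_{t+1}$, where $t<r$, the $a_i$ are letters, and each $u_i$ has fewer distinct letters than $w$. So $h_g=r(h_{g-1}+1)$ suffices. ∎

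### 2.2 Solutions with short descriptions

**Theorem 5.** *If the syntactic morphism $\varphi:A^*\to M$ of a regular language $K$ is resilient, then $\mathrm{CTS}[K]\in\mathrm{NL}$ and $\mathrm{CSh}[K]\in\mathrm L$.*

*Proof.* Order the vertices by their number of predecessors, breaking ties by name. Rename them $1,\dots,n$ in this order, so that $u\prec v$ implies $u<v$. In Steps 1 and 2 we assume that the instance is positive.

**Step 1: boundedly many increasing runs.** Let $r$ be given by Lemma 3 for $\varphi$, and put $k=2r$. Among the sorts with label in $K$, choose $\sigma$ with the fewest inversions with respect to $<$.

A *descent* is a pair of consecutive entries in decreasing order. Its two vertices are incomparable under $\prec$. Swapping any set of disjoint descents therefore gives another sort.

Suppose $\sigma$ has at least $2r$ descents. Choose $r$ disjoint ones, and cut $\sigma$ into $r$ segments, each containing one of them. Let $x_i$ be the label of the $i$th segment, and $y_i$ its label after the swap. By Lemma 3, some nonempty set of swaps keeps the label in $K$. This reduces the number of inversions, a contradiction. Hence $\sigma$ consists of at most $k$ increasing runs.

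Call $c:[n]\to[k]$ a *colouring* if $u\prec v$ implies $c(u)\le c(v)$. Listing the vertices in lexicographic order of $(c(v),v)$ gives a sort $\sigma_c$. Call $c$ *accepting* if the label of $\sigma_c$ is in $K$. Numbering the runs of $\sigma$ gives an accepting colouring.

**Step 2: a minimal colouring is piecewise greedy.** Choose an accepting colouring $c$ that minimizes $\sum_v c(v)$. Put
$$\hat c(v)=\max\bigl(\{1\}\cup\{c(u):u\prec v\}\bigr).$$

Define $\psi:(A\times[k])^*\to M^k$ as follows: its $j$th coordinate applies $\varphi$ to the subword of letters of colour $j$. With the coordinatewise order, $\psi$ is resilient, since the condition can be checked in each coordinate. Let $r'$ be given by Lemma 3 for $\psi$.

Write $w_c=(\lambda(1),c(1))\cdots(\lambda(n),c(n))$. The image under $\varphi$ of the label of $\sigma_c$ is the product of the coordinates of $\psi(w_c)$. Therefore
$$\text{every colouring }c'\text{ with }\psi(w_c)\le\psi(w_{c'})\text{ is accepting.}\tag{2}$$

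Call $(\lambda(v),c(v),\hat c(v))$ the *type* of $v$. Apply Lemma 4 to the word of types of $1,\dots,n$. It partitions $[n]$ into at most $h$ intervals, each a singleton or with an $r'$-rich word of types. The constant $h$ depends only on $K$. For each interval $X$, let
$$\Theta_X=\{(\lambda(v),c(v)):v\in X\}.$$
Say that colour $j$ is *allowed* for $v\in X$ if $(\lambda(v),j)\in\Theta_X$. We claim that
$$c(v)=\min\{j\ge\hat c(v): j\text{ is allowed for }v\}.\tag{3}$$

The colour $c(v)$ belongs to this set, and (3) is clear if $X$ is a singleton. Otherwise, split $X$ into consecutive intervals $X_1,\dots,X_{r'}$, each containing all types that occur in $X$. Suppose some allowed $j$ satisfies $\hat c(v)\le j<c(v)$. Choose $v_i\in X_i$ of the same type as $v$.

Recolouring any subset of the $v_i$ with $j$ gives a colouring, because colours only decrease and $j\ge\hat c(v_i)$. Let $x_i$ be the factor of $w_c$ on $X_i$, and let $y_i$ be this factor after recolouring $v_i$. Since $j$ is allowed,
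$$\mathrm{alph}(y_i)\subseteq\Theta_X=\mathrm{alph}(x_i).$$
By Lemma 3 and (2), recolouring some nonempty subset gives an accepting colouring. This contradicts minimality and proves (3).

**Step 3: the algorithm.** A *description* is a partition of $[n]$ into at most $h$ intervals, with an arbitrary set $\Theta_X\subseteq A\times[k]$ for each interval $X$. It takes $O(\log n)$ bits. Given a description, define $D_0=\emptyset$ and, for $j\in[k]$,
$$D_j=\{v:\text{for every }u\preceq v,\ \ u\in D_{j-1}\text{ or }j\text{ is allowed for }u\}.$$
These sets form an increasing sequence of ideals. If $D_k=[n]$, then $v\mapsto\min\{j:v\in D_j\}$ is a colouring. The algorithm tries all descriptions and accepts if one yields an accepting colouring. It is clearly sound.

For completeness, take the description from Step 2. We show by induction on $j$ that $D_j=\{v:c(v)\le j\}$.

If $c(v)\le j$, every $u\preceq v$ either has $c(u)<j$ or has the allowed colour $c(u)=j$. Thus $v\in D_j$. Conversely, suppose $v$ is $\prec$-minimal among the vertices of $D_j$ with $c(v)>j$. Since $D_j$ is an ideal, $\hat c(v)\le j$. Since $v\notin D_{j-1}$, colour $j$ is allowed for $v$. This contradicts (3).

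Finally, the algorithm runs in deterministic logspace with an oracle for $\prec$. The renaming is computed by counting. Membership in $D_j$ is a recursion of constant depth. The label of $\sigma_c$ is evaluated in $k$ passes over the vertices. Reachability is in NL, and $\mathrm L^{\mathrm{NL}}=\mathrm{NL}$ by the Immerman–Szelepcsényi theorem [6, 9]. On disjoint unions of paths, reachability is in L. ∎

Theorem B follows from Lemma 2 and Theorem 5 by testing each member of the union.

### 2.3 Proof of Theorem A

Let $M=T(S)$, and suppose first that $M\in\mathbf{DS}$. Replace each vertex label by its image in $M$, which takes logarithmic space. The input pairs $(q_j,F_j)$ determine a set $P\subseteq M$ of accepted products. We must now solve CTS or CSh for the language of words over the alphabet $M$ whose product lies in $P$. There are finitely many such languages, and Theorem B applies to each.

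Hardness outside **DS** is due to [2]. We include a short many-one reduction. Choose $x,y$ in a regular $\mathcal J$-class that does not contain $xy$. Choose $\alpha$ with $x\mathrel{\mathcal L}\alpha\mathrel{\mathcal R}y$. Then $\alpha^2\mathrel{\mathcal J}xy$, so $\alpha^2<_{\mathcal J}\alpha$. Since $\alpha$ is regular, there is $\beta$ with $\alpha\beta\alpha=\alpha$. Define a morphism $\theta$ by $\theta(a)=\alpha$ and $\theta(b)=\beta$.

Let $w$ be a nonempty word with equally many $a$'s and $b$'s. If $w\in(ab)^*$, then $\theta(w)=\alpha\beta$. Conversely, if $\theta(w)=\alpha\beta$, then $\theta(wa)=\alpha$, so $wa$ has no factor $aa$. Every $a$ in $w$ is then followed by $b$, and the equal counts give $w\in(ab)^*$.

Given a nonempty instance of $\mathrm{CSh}[(ab)^*]$, first check the letter counts. Replace $a$ and $b$ by fixed words with images $\alpha$ and $\beta$. Use one pair for each state of $S$ to require that the total transformation be $\alpha\beta$. This proves NP-hardness. Both problems are plainly in NP. ∎

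## 3. Making incomparable vertices check each other

For Theorem C, we want a language that forces wide instances to carry a large amount of padding. The difficulty is that extra edges can prevent a finite automaton from checking the padding. We therefore attach padding to every vertex. Whenever two vertices are incomparable, their paddings can be interleaved and compared, and a failed comparison makes the instance positive.

Let $\Gamma$ be an alphabet, $\bar\Gamma$ a disjoint copy, and $\Lambda\subseteq(\Gamma\cup\bar\Gamma)^*$ a star-free language. Define $R_\Lambda\subseteq\Gamma^*\times\Gamma^*$ by letting $(x,y)\in R_\Lambda$ if some interleaving of $\bar x$ and $y$ belongs to $\Lambda$.

A *tagged DAG* $Q$ has, at each vertex $v$, a triple
$$(\ell_v,r_v,t_v)\in\Gamma^*\times\Gamma^*\times\{a,b\}.$$
A *conflict* is an ordered pair of distinct incomparable vertices $u,v$ that have equal triples or satisfy $(r_u,\ell_v)\in R_\Lambda$. Call $Q$ *alternating* if it has a sort whose letters $t_v$ spell a word of $(ab)^*$.

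**Theorem 6.** *From $\Lambda$ one can compute a star-free language $K$ with the following properties.*

1. *From a conflict-free tagged DAG $Q$, one can compute in polynomial time an instance of $\mathrm{CTS}[K]$ that is positive iff $Q$ is alternating. This construction preserves disjoint unions of paths.*
2. *A polynomial-time algorithm, given any $n$-vertex instance $G$ of $\mathrm{CTS}[K]$, either decides it or outputs a conflict-free tagged DAG $Q$ that is alternating iff $G$ is positive. The DAG $Q$ has at most $n$ vertices, and its words $\ell_v,r_v$ have length at most $n$.*

### 3.1 The language

Let $A=\{s,a,b,\#,\circ\}\sqcup\Gamma\sqcup\bar\Gamma$ and $C=A\setminus\{s,a,b\}$. Put
$$B_a=sC^*a,\qquad B_b=sC^*b,\qquad B=B_a\cup B_b.$$
Let $\mu$ be the morphism that inserts the spacer $\circ$ after each letter of $\Gamma\cup\bar\Gamma$. The *code* of a triple $(\ell,r,t)$ is
$$s\,\mu(\ell)\,\#\,\mu(\bar r)\,t.$$
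Let $B_0\subseteq B$ be the set of codes. No code has two equal adjacent letters.

The *error language* $E$ is the union of the following five languages:
$$\begin{aligned}
E_1&=A\setminus\{s\},\\
E_2&=\{wxxx: w\in A^*\text{ has at most two letters }s,\ x\in A\setminus\{s\}\},\\
E_3&=B\setminus B_0,\\
E_4&=\{x_1x_1x_2x_2\cdots x_px_p: x_i\in A,\ x_1\cdots x_p\in B_0\},\\
E_5&=s\,\mu(\Gamma^*)\,\#\,s\,\mu(\Lambda)\,\{a,b\}\,\#.
\end{aligned}$$
Every word of $E$ contains at most two letters $s$. Define
$$K=B^*EA^*\ \cup\ (B_aB_b)^*.$$

The languages $E_4$ and $E_5$ detect conflicts. The languages $E_1$ and $E_2$ adapt two examples from [2]: the greedy algorithm for $(ab)^*(\epsilon+bA^*)$, and the use of repeated letters to make wide instances positive.

To see that $K$ is star-free, recall that star-free languages are closed under Boolean operations, concatenation and inverse morphisms. They also include every language specified by its permitted prefixes, suffixes and factors of bounded length.

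The latter property covers $B^*$, $\mu(\Gamma^*)$, $\mu(\bar\Gamma^*)$, $\mu((\Gamma\cup\bar\Gamma)^*)$, and $\{gg{\circ}{\circ}:g\in\Gamma\}^*$ together with its barred version. This handles $B_0$ and $E_4$. The language $\mu(\Lambda)$ is the intersection of $\mu((\Gamma\cup\bar\Gamma)^*)$ with the inverse image of $\Lambda$ under erasing $\circ$. Finally, $(B_aB_b)^*$ consists of the words of $B^*$ whose projection onto $\{a,b\}$ lies in $(ab)^*$.

### 3.2 Proof of Theorem 6(1)

Replace each vertex of $Q$ by a path spelling its code. For each edge $u\to v$ of $Q$, add an edge from the end of the path of $u$ to the beginning of the path of $v$.

After a collection of whole paths has been read, the next letter must be $s$. Until another $s$ is read, only the path just started can advance. By induction, any prefix of a sort with label in $B^*$ consists of whole paths, read one after another. Hence there is a sort with label in $(B_aB_b)^*$ iff $Q$ is alternating.

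It remains to exclude a factor in $E$ following such a prefix. This factor would be an interleaving of prefixes of at most two paths. If it starts two paths before finishing either, they come from incomparable vertices of $Q$.

- **$E_1$.** The next letter must be $s$.
- **$E_2$.** Three consecutive equal letters from at most two paths would give two equal adjacent letters in a code.
- **$E_3$.** A factor in $B$ is a whole path, so it is a code.
- **$E_4$.** The factor consists of two whole paths. Each doubled letter takes one letter from each path, because codes have no equal adjacent letters. The two codes are therefore equal, which is a conflict.
- **$E_5$.** Let $u$ and $v$ be the first and second paths started. The first $\#$ belongs to $u$. Thus the final $\#$ belongs to $v$, and the preceding $a$ or $b$ belongs to $u$. In the factor from $\mu(\Lambda)$, the letters of $\bar\Gamma$ therefore spell $\bar r_u$, and the letters of $\Gamma$ spell $\ell_v$. So $(r_u,\ell_v)\in R_\Lambda$, which is a conflict. ∎

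### 3.3 Proof of Theorem 6(2)

Now $G$ is an arbitrary $A$-labelled DAG, with vertex set $V$. We use the following terms.

- A *start vertex* is a vertex labelled $s$.
- A sequence of distinct vertices outside an ideal $I$ is *executable from $I$* if every predecessor of each entry is in $I$ or occurs earlier in the sequence.
- A vertex is *available at $I$* if it is executable from $I$ on its own.
- A *block* is a sequence of vertices with label in $B$.
- An ideal is *reachable* if it is the vertex set of a sequence executable from $\emptyset$ with label in $B^*$.
- $G$ is *faulty* if some sequence with label in $E$ is executable from a reachable ideal.

Thus $G$ is positive iff it is faulty or has a sort with label in $(B_aB_b)^*$. The algorithm stops and answers yes whenever it discovers that $G$ is faulty.

**A search routine.** Suppose we are given a reachable ideal $I$, a set $Z$ of at most two start vertices outside $I$, and $H\in\{B,E\}$. We seek a sequence with label in $H$, executable from $I$, whose start vertices lie in $Z$. Let
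$$U=\{v\notin I:\text{every start vertex }u\preceq v\text{ lies in }I\cup Z\}.$$
The set $I\cup U$ is an ideal. The sequences executable from $I$ with start vertices in $Z$ are exactly the prefixes of sorts of $U$.

Suppose $U$ has three pairwise incomparable vertices with the same label. This label is not $s$, since $|Z|\le2$. Executing their predecessors in $U$, and then the three vertices, gives a word of $E_2$. So $G$ is faulty.

Otherwise $U$ has width at most $2|A|$, and Fact 1 solves the search problem in polynomial time.

**Step 1: extract blocks greedily.** Starting from $\emptyset$, use the routine to find and execute blocks for as long as possible. This gives blocks $\beta_1,\dots,\beta_p$, whose union $I^*$ is an ideal from which no block is executable.

Define a DAG $Q$ on $[p]$ with an edge $i\to j$ when $i\ne j$ and some vertex of $\beta_i$ precedes some vertex of $\beta_j$. Such an edge implies $i<j$.

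Call an ideal of $G$ *standard* if it is a union of some of the $\beta_i$. Standard ideals correspond exactly to ideals of $Q$, and are closed under union and intersection. If $i$ is available at an ideal of $Q$, then $\beta_i$ is executable from the corresponding standard ideal. In particular, all standard ideals are reachable.

**Step 2: check two properties.**

> **(P1)** Only start vertices are available at standard ideals.
>
> **(P2)** In each $\beta_i$, every vertex other than the last is a predecessor of the last.

To test (P1), consider each non-start vertex $v$ whose predecessors all lie in $I^*$. It is available at some standard ideal iff it is outside the least standard ideal containing those predecessors. If (P1) fails, then $G$ is faulty by $E_1$.

Suppose (P1) holds and (P2) fails for $\beta_i$. Let $I=\beta_1\cup\dots\cup\beta_{i-1}$. Let $\gamma$ be the subsequence of $\beta_i$ consisting of its last vertex and that vertex's predecessors in $\beta_i$. Then $\gamma$ is executable from $I$. By (P1) it begins with a start vertex, so it is a block. The first vertex of $\beta_i$ outside $\gamma$ is a non-start vertex available at the reachable ideal $I\cup\gamma$. Again $G$ is faulty.

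We may therefore assume (P1) and (P2).

**Claim 1.** *Let $I\subseteq I'$ be standard ideals, and let $\tau$ be executable from $I$.*

*(a) If all start vertices of $\tau$ lie in $I'$, then all vertices of $\tau$ do.*

*(b) If no start vertex of $\tau$ lies in $I'$, then $\tau$ is disjoint from $I'$ and executable from $I'$.*

*Proof.* In (a), the first vertex of $\tau$ outside $I'$ would be a non-start vertex available at $I'$, contrary to (P1).

In (b), suppose $v$ is the first vertex of $\tau$ in $I'$. Its predecessors lie in $I'$, so none occurs earlier in $\tau$. They therefore lie in $I$. Then $v$ is a non-start vertex available at $I$, contrary to (P1). Executability from $I'$ follows from disjointness. ∎

**Claim 2.** *Every block $\gamma$ executable from a standard ideal $I$ has the same vertex set as some $\beta_i$. Consequently, every reachable ideal is standard.*

*Proof.* The start vertex of $\gamma$ lies in $I^*$, since otherwise Claim 1(b) would make $\gamma$ executable from $I^*$. So it is the start vertex of some $\beta_i$, and this $\beta_i$ is disjoint from $I$.

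Let $I'$ be the least standard ideal containing $I\cup\beta_i$. The vertex $i$ is maximal in the corresponding ideal of $Q$, so $I'\setminus\beta_i$ is standard too. Applying Claim 1(a) to $I'$ and Claim 1(b) to $I'\setminus\beta_i$ gives $\gamma\subseteq\beta_i$.

The last vertex of $\gamma$ is labelled $a$ or $b$, so it is the last vertex of $\beta_i$. By (P2), $\gamma$ contains all of $\beta_i$. The second assertion follows by induction on the number of blocks. ∎

**Step 3: decide whether $G$ is faulty.** For each set $Z$ of at most two start vertices, compute the largest standard ideal $I_Z$ disjoint from $Z$. Run the search routine on $I_Z$, $Z$ and $E$.

This detects every faulty instance. Suppose $\tau$ has label in $E$ and is executable from a reachable ideal $I$. Let $Z$ be its set of start vertices. By Claim 2, $I$ is standard, so $I\subseteq I_Z$. By Claim 1(b), $\tau$ is executable from $I_Z$.

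**Step 4: output.** We now know that $G$ is not faulty. If $I^*\ne V$, then $V$ is not reachable by Claim 2, and we answer no.

Otherwise, since $E_3$ does not occur, each $\beta_i$ spells a code. Tag vertex $i$ of $Q$ with the corresponding triple, and output $Q$. By Claim 2, every sort of $G$ with label in $B^*$ induces a sort of $Q$ with the same sequence of letters $a,b$. Conversely, every sort of $Q$ gives such a sort of $G$. Hence $G$ is positive iff $Q$ is alternating.

Finally, let $i,j$ be distinct and incomparable in $Q$. Both $\beta_i$ and $\beta_j$ are executable from the standard ideal given by all predecessors of $i$ or $j$. So is every interleaving of their prefixes. Equal triples would give a word of $E_4$, and $(r_i,\ell_j)\in R_\Lambda$ would give a word of $E_5$. Thus $Q$ is conflict-free.

All four steps take polynomial time, and the size bounds are immediate. ∎

## 4. Controlling the width with a Turing machine

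We now choose $\Lambda$ so that a large conflict-free antichain must carry an accepting computation. We use the classical technique of recognizing invalid computations [5].

Let $\mathcal T$ be a deterministic one-tape Turing machine with blank symbol $0$. On input $1^m$, it starts on the blank cell immediately left of the input and never moves left of that cell. Halting configurations repeat forever.

Let $\Delta$ be its set of cell symbols, namely tape symbols and pairs (state, tape symbol). Let $\iota\in\Delta$ be the initial head cell, and let $\Delta_{\rm acc}$ be the set of cell symbols with an accepting state. Add a row separator to obtain $\Gamma_0=\Delta\cup\{\ddagger\}$.

Let $\delta:\Gamma_0^3\to\Gamma_0$ be the usual local rule, giving the next content of a cell from its current content and that of its two neighbours. Separators stay separators, other cells stay in $\Delta$, and a head moving onto a separator disappears. Put
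$$F={\ddagger}\,\iota\,1^+0^*\,{\ddagger}\,\Gamma_0^*\,\Delta_{\rm acc}\,\Gamma_0^*\,{\ddagger}.$$

A *certificate for $m$* is a word $x\in F$, beginning with ${\ddagger}\iota1^m0^j{\ddagger}$ for some $j$, such that with $p=m+j+2$,
$$x_{i+p}=\delta(x_{i-1},x_i,x_{i+1})\qquad(2\le i\le|x|-p).\tag{4}$$

The rows of a certificate are successive configurations of an accepting run on $1^m$. Its length is at least $m$ and at least the running time. Conversely, if $\mathcal T$ accepts $1^m$ in $t$ steps, a certificate can be written in time polynomial in $m+t$. Define
$$f_{\mathcal T}(n)=\max\bigl(\{1\}\cup\{m: m\text{ has a certificate of length at most }n\}\bigr).$$

**Theorem 7.** *From $\mathcal T$ one can compute a star-free language $K_{\mathcal T}$ with the following properties.*

1. *Given an instance of $\mathrm{CSh}[(ab)^*]$ with at most $m$ strings, and a certificate for $m$, one can compute an equivalent instance of $\mathrm{CSh}[K_{\mathcal T}]$ in polynomial time.*
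2. *Given an $n$-vertex instance of $\mathrm{CTS}[K_{\mathcal T}]$, one can in polynomial time either decide it or compute an equivalent instance of $\mathrm{CTS}[(ab)^*]$ with at most $n$ vertices and width at most $2f_{\mathcal T}(n)$.*

*Proof.* Let $\Gamma=\Gamma_0\cup\{\dot1\}$, and let $\pi$ be the morphism that removes dots. Put
$$F'={\ddagger}\,\iota\,1^*\dot1\,1^*0^*\,{\ddagger}\,\Gamma_0^*\,\Delta_{\rm acc}\,\Gamma_0^*\,{\ddagger},
\qquad W=(\bar\Gamma\Gamma)^*.$$
Let $\Lambda$ be the union of the following star-free languages, where $g,h,h_1,h_2,h_3$ range over $\Gamma$ and an overline denotes the barred copy:
$$\begin{aligned}
\Lambda_1&=\overline{(\Gamma^*\setminus F)}\,\Gamma^*\ \cup\ \bar\Gamma^*(\Gamma^*\setminus F'),\\
\Lambda_2&=W(\bar\Gamma^+\cup\Gamma^+)\ \cup\bigcup_{g\ne\pi(h)}W\,\bar g\,h\,\bar\Gamma^*\Gamma^*,\\
\Lambda_3&=\bigcup_{g\ne\delta(\pi(h_1),\pi(h_2),\pi(h_3))}\overline{{\ddagger}\Delta^+{\ddagger}}\;W\,\bar g\,h_1h_2h_3\,\bar\Gamma^*\Gamma^*.
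\end{aligned}$$

A pair $(x,y)$ avoids $R_{\Lambda_1}$ iff $x\in F$ and $y\in F'$. It avoids $R_{\Lambda_2}$ iff $x=\pi(y)$.

Assume both conditions. In $\Lambda_3$, the initial factor reads the first $p+1$ letters of $x$. If $W$ then reads $i-2$ pairs, we have $g=x_{i+p}$ and $h_1h_2h_3=y_{i-1}y_iy_{i+1}$. So the pair avoids $R_{\Lambda_3}$ iff (4) holds. We have shown:

> (∗) $(x,y)\notin R_\Lambda$ iff $x$ is a certificate for some $m$, and $y$ is obtained from $x$ by dotting exactly one of the $m$ input letters in its first row.

Let $K_{\mathcal T}$ be the language given by Theorem 6 for $\Lambda$.

For (1), let $x$ be the given certificate. Give each vertex $v$ of the $i$th string the tag $r_v=x$, and let $\ell_v$ be $x$ with its $i$th input letter dotted. Let $t_v$ be the original label of $v$. Incomparable vertices lie in different strings, so their triples differ. By (∗), there is no conflict. Now apply Theorem 6(1).

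For (2), apply Theorem 6(2), and consider an antichain of size at least three in its output. By (∗), $r_u=\pi(\ell_v)$ for all distinct members $u,v$. Any two members can be compared with a third, so all the $r_u$ equal a single certificate $x$, say for $m$. Since $|x|\le n$, we have $m\le f_{\mathcal T}(n)$.

There are only $m$ possibilities for $\ell_v$ and two for $t_v$. The triples on the antichain are distinct, so its size is at most $2m$. Antichains of size at most two also satisfy the bound, because $f_{\mathcal T}(n)\ge1$. ∎

## 5. Consequences

For a set $D$ of positive integers, let $d_D(n)=\max(\{1\}\cup(D\cap[n]))$. Identify problems with their sets of positive instances, and define
$$\begin{aligned}
X_D&=\{U\in\mathrm{CSh}[(ab)^*]:\text{the number of vertices of }U\text{ is in }D\},\\
Y_D&=\{(Q,1^n):Q\in\mathrm{CTS}[(ab)^*],\ \mathrm{width}(Q)\le2d_D(n)\}.
\end{aligned}$$
If $D$ is cofinite, then $X_D$ is NP-hard. If $D$ is finite, then $Y_D\in\mathrm P$ by Fact 1.

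Suppose $\mathcal T$ decides $\{1^m:m\in D\}$ in polynomial time. Then certificates for $m\in D$ can be written in time polynomial in $m$, and $f_{\mathcal T}\le d_D$. Theorem 7 gives polynomial-time reductions
$$X_D\ \le\ \mathrm{CSh}[K_{\mathcal T}]\ \le\ \mathrm{CTS}[K_{\mathcal T}]\ \le\ Y_D.\tag{5}$$
The two outer problems depend only on $D$, and not on $\mathcal T$. This lets us use Ladner's delayed diagonalization [7].

### Proof of Theorem C

Assume $\mathrm P\ne\mathrm{NP}$, and let $Z_1,\dots,Z_q$ be decidable sets outside P, with $q\ge1$. We construct a set $D$, decidable in polynomial time on unary input, such that $X_D\notin\mathrm P$ and no $Z_j$ lies in $\mathrm P^{Y_D}$.

Effectively list the following requirements, using even numbers for the first kind and odd numbers for the second.

- For each clocked polynomial-time machine: it does not decide $X_D$.
- For each clocked polynomial-time oracle machine and each $j$: with oracle $Y_D$, it does not decide $Z_j$.

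A *witness* for a requirement is an input on which its machine errs. The sets $X_D$ and $Y_D$ are decidable by fixed procedures with oracle $D$. Hence a fixed exhaustive search with oracle $D$ finds a witness for a given requirement whenever one exists.

Define $g(1)=0$ and $D=\{m:g(m)\text{ is even}\}$. Given $g(1),\dots,g(m)$, run the search for requirement number $g(m)$ for $m$ steps, aborting if it queries $D$ above $m$. If it finds a witness, put $g(m+1)=g(m)+1$. Otherwise put $g(m+1)=g(m)$. This computes $g(m)$ in time polynomial in $m$.

Suppose $g$ is eventually constant, with value $i$. Then requirement $i$ has no witness, because a successful search takes finitely many steps and makes finitely many queries.

- If $i$ is even, then $D$ is cofinite and $X_D\in\mathrm P$. This contradicts $\mathrm P\ne\mathrm{NP}$.
- If $i$ is odd, then $D$ is finite and some $Z_j$ lies in $\mathrm P^{Y_D}=\mathrm P$. This contradicts the choice of $Z_j$.

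So $g$ is unbounded, and every requirement is met. By (5), there is a star-free $K$ such that $\mathrm{CSh}[K]\notin\mathrm P$ and no $Z_j$ Turing-reduces to $\mathrm{CTS}[K]$ in polynomial time. Taking $Z_1=\mathrm{SAT}$ proves the first assertion.

Having constructed $K_1,\dots,K_i$, repeat the construction with the sets $\mathrm{SAT},\mathrm{CSh}[K_1],\dots,\mathrm{CSh}[K_i]$. Neither problem for an earlier language reduces to either problem for the new language. This gives infinitely many intermediate degrees in each family. ∎

### Proof of Theorem D

**(1)** Let $\mathcal T$ count to $2^m$ on input $1^m$ and then accept. Then $f_{\mathcal T}(n)=O(\log n)$. Theorem 7(2) and Fact 1 solve $\mathrm{CTS}[K_{\mathcal T}]$ in time $n^{O(\log n)}$.

If $\mathrm{CSh}[K_{\mathcal T}]\in\mathrm P$, then by Theorem 7(1), $\mathrm{CSh}[(ab)^*]$ is fixed-parameter tractable in the number of strings.

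The *Binary Shuffle Product* problem asks whether a word $w\in\{a,b\}^*$ is an interleaving of given strings $u_1,\dots,u_m$. Bodlaender and Mallem [4, Theorem 2] prove that it is XNLP-complete with parameter $m$. We reduce it to $\mathrm{CSh}[(ab)^*]$ by adding one string, following the shuffle reductions of [2].

We may assume $|w|=\sum_i|u_i|$. Add the string $\rho(w)$, where $\rho$ is the morphism with $\rho(a)=b$ and $\rho(b)=aab$. To turn $\rho(w)$ into a word of $(ab)^*$ by insertions, one must insert an $a$ immediately before each factor $\rho(a)$, and a $b$ immediately after the first letter of each factor $\rho(b)$. These $|w|$ insertions suffice, and they spell $w$.

The new instance is therefore positive iff $w$ is an interleaving of the $u_i$. So $\mathrm{CSh}[K_{\mathcal T}]\in\mathrm P$ would imply $\mathrm{XNLP}\subseteq\mathrm{FPT}$.

**(2)** Given a Turing machine $\mathcal N$, let $D$ be the set of $m$ such that $\mathcal N$ halts on empty input within $m$ steps. From $\mathcal N$ we can compute a polynomial-time machine $\mathcal T$ for $\{1^m:m\in D\}$, and then $K_{\mathcal T}$.

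If $\mathcal N$ halts, then $D$ is cofinite, and both problems are NP-complete by (5). Otherwise $D$ is empty, and both are in P by (5). Distinguishing the two cases would decide the halting problem. ∎

### Proof of Corollary E

An existential second-order sentence is *extensional* [3] if each quantified relation $R$ has its own input relation $R'$, occurring only in a conjunct $\forall\bar x\,(R'(\bar x)\Rightarrow R(\bar x))$.

Let $K$ be given by Theorem C. By the McNaughton–Papert theorem [8], the star-free language $K$ is defined by a first-order sentence $\phi_K$ over a linear order $<$ and unary letter predicates. Let $\chi$ be a first-order sentence saying that $<$ is a strict linear order and that the letter predicates partition the domain. Then
$$\exists{<}\ \Bigl(\forall x,y\,\bigl(\mathrm{Edge}(x,y)\Rightarrow x<y\bigr)\ \wedge\ \chi\ \wedge\ \phi_K\Bigr)$$
is extensional. Its nonempty finite models are exactly the nonempty positive instances of $\mathrm{CTS}[K]$, so it defines an NP-intermediate problem.

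Bodirsky and Guzmán-Pro [3] prove that the complement of every extensional ESO problem is polynomial-time equivalent to a problem in hereditary first-order logic. This gives the second assertion. ∎
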